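\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\im}{Im}
\newcommand{\elem}{\epsilon}
\newcommand{\del}{\setminus}

\title[Growth Rate Functions over $\GF(q^2)$]{A Short Proof of Nelson's Theorem on Growth Rate Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Nelson's theorem determining the eventual growth rate function of each proper minor-closed class of $\GF(q^2)$-representable matroids that includes the projective geometries over $\GF(q)$. The proof uses only linear algebra and counting.
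\end{abstract}
\maketitle

\section{Introduction}

The \textit{growth rate function} $h_{\cM}$ of a class $\cM$ of matroids assigns to each integer $n \ge 0$ the largest number of points in a member of $\cM$ of rank at most $n$. For a prime power $q$ and an integer $k \ge 0$, the class $\cP_{q,k}$ consists of the matroids $M/C$ for which $M$ is $\GF(q^2)$-representable, $C$ is a $k$-element independent set, and $M \del C$ is a projective geometry over $\GF(q)$. Write
\[g_k(n) = \frac{q^{n+k}-1}{q-1} - q\ell_k, \qquad\text{where}\qquad \ell_k = \frac{q^{2k}-1}{q^2-1}.\]
We give a new proof of the main result of Nelson [\ref{sqf}, Theorems 1.1 and 1.2]:

\begin{theorem}\label{main}
Let $q$ be a prime power, and let $\cM$ be a minor-closed class of $\GF(q^2)$-representable matroids. Suppose that $\cM$ contains every simple $\GF(q)$-representable matroid, but not every $\GF(q^2)$-representable matroid. Then, for some integer $k \ge 0$, we have $\cP_{q,k} \subseteq \cM$ and
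\[h_{\cM}(n) = h_{\cP_{q,k}}(n) = g_k(n)\]
for all large $n$.
\end{theorem}

We also recover his bound for excluding a projective geometry [\ref{sqf}, Theorem 1.5]:

\begin{theorem}\label{main2}
Let $q$ be a prime power and $k \ge 0$ be an integer. The class of $\GF(q^2)$-representable matroids with no $\PG(k+1,q^2)$-minor has growth rate function $g_k(n)$ for all large $n$.
\end{theorem}

These results sharpen the exponential case of the Growth Rate Theorem [\ref{gkw}]. Nelson's proof starts from the theorem of Geelen and Kabell [\ref{gk}] on projective geometry minors in dense matroids. It then reduces to two cases, each settled with a matching theorem for lines. Geelen and Nelson extended the formula to exponentially dense classes with no $U_{2,q^2+q+1}$-minor by a similar strategy [\ref{gn13}]. They later treated all exponentially dense classes [\ref{gn17}], using their matroidal version [\ref{dhj}] of the density Hales--Jewett theorem. With the same tool, Nelson [\ref{denser}] gave a short argument that covers the case $k=0$.

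We use none of these theorems. The upper bound is proved by contracting a matroid with too many points onto a large projective geometry, and the difficulty is to keep it too dense while doing so. Only the contraction of a `rich' point, one lying on many long lines, can spoil this. We choose a counterexample with as many rich points as possible, up to a fixed cap, and contract only sets skew to the lines that make these points rich. A coordinate argument shows that the cap is not reached, so no new rich point can appear, and the density is preserved. We continue until all but boundedly many points belong to the image of the geometry. Comparing numbers of points then finishes the proof, with no need for matchings. The geometry itself comes from a Sauer--Shelah induction.

Several ingredients are taken from [\ref{sqf}]: the extremal matroids, the reduction to Theorem~\ref{key}, weak roundness, the count in Lemma~\ref{notrich}, and the idea of contracting a bounded configuration of long lines onto a geometry. Our Section~\ref{reduction} is closest to the argument in [\ref{denser}], where one long line suffices. Other debts are noted where they occur, and we prove every lemma that we use.

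\section{Preliminaries}

Our matroid terminology follows Oxley [\ref{oxley}], and $\elem(M)$ is the number of points of $M$. Fix a prime power $q$, the fields $\bK = \GF(q)$ and $\bF = \GF(q^2)$, and some $\omega \in \bF - \bK$. Subspaces, spans and dimensions are over $\bF$ unless $\bK$ is mentioned. For a set $S$ of vectors, $r(S)$ is the dimension of its span, and $\bF S = \{av : a \in \bF,\ v \in S\}$.

A \textit{cone} is a nonempty subset $X$ of a finite-dimensional vector space with $\bF X = X$. A \textit{flat} of $X$ is a subspace spanned by a subset of $X$, and \textit{points} and \textit{lines} are flats of dimension $1$ and $2$. The points of $X$ form a simple matroid of rank $r(X)$, and we apply matroid terms to $X$ accordingly. Every simple $\bF$-representable matroid arises in this way.

Subcones correspond to restrictions. The \textit{contraction} $X/Z$ of a flat $Z$ is the image of $X$ under a linear map with kernel $Z$; it corresponds to matroid contraction followed by simplification. The preimage of a flat of $X/Z$ is a flat of $X$, so a contraction of $X/Z$ is a contraction of $X$.

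\section{The Extremal Matroids}

In this section we describe the extremal matroids in terms of $\bK$-subspaces, and relate them to $\cP_{q,k}$.

\begin{definition}
For integers $0 \le k \le n$, the matroid of the cone $\bF(\bF^k \times \bK^{n-k})$ is denoted by $\PG^{(k)}(n-1,q)$.
\end{definition}

This cone has $\ell_k$ points inside $\bF^k \times \{0\}$ and $q^{2k}\frac{q^{n-k}-1}{q-1}$ others, making $g_k(n)$ in all. We will also use the identity
\begin{equation}\label{rec}
g_k(n) = qg_k(n-1) + (q^2-q)\ell_k + 1,
\end{equation}
which holds for every integer $n$.

The \textit{excess} of a $\bK$-subspace $V$ of a vector space over $\bF$ is $\dim_{\bK}V - r(V)$. The cones $\bF V$ are the \textit{linear sets} of finite geometry [\ref{polverino}], and the next two lemmas are standard facts about them.

\begin{lemma}\label{normal}
If $V$ is a $\bK$-subspace with $r(V) = n$ and excess $j$, then $0 \le j \le n$, and $V = \bF^j \times \bK^{n-j}$ with respect to some basis of its span.
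\end{lemma}
\begin{proof}
The span of $V$ is $V + \omega^{-1}V$, and $U = V \cap \omega^{-1}V = \{v : \bF v \subseteq V\}$ is an $\bF$-subspace. We have $\dim_{\bK} U = 2(n+j) - 2n = 2j$. Take an $\bF$-basis of $U$, and a $\bK$-basis of a complement of $U$ in $V$. These $j + (n-j)$ vectors have the same span as $V$, so they form the required basis.
\end{proof}

\begin{lemma}\label{unique}
If $n \ge 3$ and the matroid of a cone $X$ is $\PG(n-1,q)$, then $X \subseteq \bF V$ for some $\bK$-subspace $V$ of excess $0$.
\end{lemma}
\begin{proof}
Choose coordinates so that $X \subseteq \bF \times \bF^{n-1}$ contains the standard basis, and let $A = \{a : (1,a) \in X\}$. Then $0 \in A$ and $|A| = q^{n-1}$. Every line of $X$ meets the hyperplane $\{0\} \times \bF^{n-1}$ in a point of $X$. So, for $a,b,c \in A$ with $a \ne b$, the set $c + \bF(a-b)$ is the affine part of a line of $X$. Each such affine line contains exactly $q$ elements of $A$. Since coplanar lines of $X$ meet in a point of $X$, two distinct such lines can cross only in $A$.

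Let $a,b \in A$ be independent. Crossing $a + \bF b$ with $b + \bF a$ gives $a+b \in A$. If $\lambda a \in A$, then crossing $\lambda a + \bF(b-a)$ with $\bF b$ gives $\lambda b \in A$. As $r(A) \ge 2$, the $q$-element set $L = \{\lambda \in \bF : \lambda a \in A\}$ is therefore the same for all nonzero $a \in A$. Hence $L - \{0\}$ is a subgroup of the cyclic group $\bF - \{0\}$, and so $L = \bK$. Thus $A$ is closed under multiplication by $\bK$, and under sums of parallel vectors too.

Now $V = \bK \times A$ is a $\bK$-subspace of $\bK$-dimension $n$. Each point of $X$ in the hyperplane is collinear with $(1,0)$ and a third point $(1,a)$ of $X$, so is spanned by $(0,a) \in V$. Therefore $X \subseteq \bF V$ and $r(V) = n$.
\end{proof}

\begin{lemma}\label{projections}
Let $k \ge 0$ be an integer.
\begin{enumerate}[(i)]
\item Each matroid represented by a list of vectors in some $\bF^k \times \bK^n$ is a minor of $\PG^{(k)}(n'-1,q)$ for some $n'$.
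\item Each matroid in $\cP_{q,k}$ has such a representation.
\item $h_{\cP_{q,k}}(n) \ge g_k(n)$ for all $n > k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let the list be $v_1, \dotsc, v_p$, and let $e_0, \dotsc, e_p$ be the standard basis of $\bK^{p+1}$. The vectors $(v_i,e_0+e_i)$ and $(0,e_i)$ represent a simple matroid in $\bF^k \times \bK^{n+p+1}$. Contracting all the $(0,e_i)$ recovers the list.

For (ii), take $M$ and $C$ as in the definition of $\cP_{q,k}$. If $r(M \del C) \le 2$, then $M/C$ has rank at most $2$ and at most $q+1$ elements, so is $\bK$-representable. Otherwise, by Lemma~\ref{unique}, we can scale a representation of $M$ so that the vectors of $M \del C$ lie in a $\bK$-subspace of excess $0$. Its image modulo the span of $C$ has excess at most $k$. Apply Lemma~\ref{normal}, adding zero coordinates if necessary.

For (iii), consider the map $(x,y,z) \mapsto (x+\omega y,z)$ on $\bF^k \times \bF^k \times \bF^{n-k}$. It takes $\bK^{n+k}$ onto $\bF^k \times \bK^{n-k}$. Extending $\PG(n+k-1,q)$ by a basis $C$ of its kernel, and contracting $C$, gives a rank-$n$ member of $\cP_{q,k}$ with $g_k(n)$ points.
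\end{proof}

Both main theorems will follow quickly from the next one, which we prove in Section~\ref{reduction}.

\begin{theorem}\label{key}
Let $0 \le k < m$ be integers. Every $\bF$-representable matroid $M$ of sufficiently large rank with $\elem(M) > g_k(r(M))$ has a $\PG^{(k+1)}(m-1,q)$-minor.
\end{theorem}

\section{Finding Projective Geometries}

Here we prove directly the case of the Geelen--Kabell theorem that we need. Let $\beta = q - \tfrac12$ and $b = \binom{q^2}{q}$. The first lemma is a weak form of an extension of the Sauer--Shelah lemma [\ref{sauer},\,\ref{shelah}] due to Daniely, Schapira and Shahaf [\ref{dss}]. For binary matroids, the link between such results and projective geometry minors is well known.

\begin{lemma}\label{box}
Let $n,t \ge 0$ be integers. If $S \subseteq \bF^n$ and $|S| > (2b)^t\beta^n$, then the projection of $S$ onto some $t$ coordinates contains a product of $t$ sets of size $q$.
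\end{lemma}
\begin{proof}
We use induction on $n$. We may assume that $t \ge 1$, and hence that $n \ge 1$. Let $S'$ be the projection of $S$ onto the first $n-1$ coordinates. For each of the $b$ sets $A \subseteq \bF$ of size $q$, let $S_A = \{y : \{y\} \times A \subseteq S\}$. Every integer $i \ge 0$ satisfies $i \le q-1+\binom{i}{q}$, so counting the vectors above each $y \in S'$ gives
\[|S| \le (q-1)|S'| + \sum_A |S_A|.\]
Hence either $|S'| > (2b)^t\beta^{n-1}$, or $|S_A| > (2b)^{t-1}\beta^{n-1}$ for some $A$. In the first case, apply induction to $S'$. In the second, apply it to $S_A$ with $t-1$, and use $A$ as the last factor.
\end{proof}

\begin{lemma}\label{subspace}
For each integer $t \ge 1$ there is an integer $f_{\ref{subspace}}(q,t)$ such that every cone $X$ with $|X| > f_{\ref{subspace}}(q,t)\beta^{r(X)}$ has a contraction containing a $\bK$-subspace of $\bK$-dimension $t$.
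\end{lemma}
\begin{proof}
Let $N = 2^{q^2}t$, and set $f_{\ref{subspace}}(q,t) = (2b)^{b(N+1)}$. Choose coordinates so that $X \subseteq \bF^{r(X)}$ contains the standard basis; discarding coordinates is then a contraction. By Lemma~\ref{box} and the pigeonhole principle, some contraction of $X$ lies in $\bF^{N+1}$ and contains $A^{N+1}$, where $|A| = q$. Being a cone, it contains the all-ones vector, which we contract by the map
\[(x_0, \dotsc, x_N) \mapsto (x_1-x_0, \dotsc, x_N - x_0).\]
Take distinct $a,a' \in A$. The resulting cone contains $D^N$, where $D = (a'-a)^{-1}(A-a)$ is a $q$-element set containing $0$ and $1$.

For each $\lambda \in D$, the set $D - \lambda D = \{x - \lambda y : x,y \in D\}$ contains $D$. If equality always holds, then $D$ is closed under subtraction and multiplication, so is a subfield. Otherwise, choose $\lambda$ for which it fails, and apply the map $(x,y) \mapsto x - \lambda y$ on $\bF^{N/2} \times \bF^{N/2}$. Its kernel is spanned by the vectors $(\lambda e_i,e_i) \in D^N$, so this is a contraction, and the image contains $(D - \lambda D)^{N/2}$.

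We may thus enlarge $D$ at the cost of halving $N$. After at most $q^2$ such steps, $D$ is a subfield and $N \ge t$. The only subfields of $\bF$ with at least $q$ elements are $\bK$ and $\bF$, so the final cone contains $\bK^N$.
\end{proof}

\section{Weak Roundness}

In this section and the next two, we fix an integer $k \ge 0$. Following [\ref{gn13}], a cone $X$ is \textit{overfull} if $\elem(X) > g_k(r(X))$. It is \textit{weakly round} if it cannot be covered by two subspaces of dimensions at most $r(X)-1$ and $r(X)-2$ respectively. Taking preimages shows that contraction preserves weak roundness. The following argument is essentially that of [\ref{sqf}].

\begin{lemma}\label{round}
If a minor-closed class contains overfull cones of unbounded rank, then it contains weakly round, overfull cones of unbounded rank.
\end{lemma}
\begin{proof}
Let $\mu = \tfrac53$. Given an overfull cone $X$ of rank $n \ge 1$, choose a subcone $Y$ maximising $\mu^{-r(Y)}\elem(Y)$. A subspace of dimension at most $r(Y)-i$ contains at most $\mu^{-i}\elem(Y)$ points of $Y$. Since $\mu^{-1} + \mu^{-2} < 1$, the cone $Y$ is weakly round. As $\mu < q$, identity (\ref{rec}) gives
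\[\elem(Y) \ge \mu^{r(Y)-n}\elem(X) > q^{r(Y)-n}g_k(n) \ge g_k(r(Y)),\]
so $Y$ is overfull. Finally, $\elem(Y) \ge \mu^{-n}g_k(n)$ tends to infinity with $n$, and therefore so does $r(Y)$.
\end{proof}

\section{Rich Points}

A line of a cone is \textit{long} if it has at least $q+2$ points, and a point is \textit{rich} if it lies on more than $\ell_k$ long lines.

\begin{lemma}\label{notrich}
If $X$ is an overfull cone, and $e$ is a point of $X$ that is not rich, then $X/e$ is overfull.
\end{lemma}
\begin{proof}
There are $\elem(X/e)$ lines through $e$. Each has at most $q^2$ other points, and at most $\ell_k$ of them have more than $q$ other points. So $\elem(X) \le q\elem(X/e) + (q^2-q)\ell_k + 1$, and we compare with (\ref{rec}).
\end{proof}

The next lemma does the work of the constellations in [\ref{sqf}]. Its first step, taking a maximal flat that avoids the geometry, follows [\ref{dhj}]. For $x,y \in \bK^n$, write $\im(x + \omega y) = y$; this map is $\bK$-linear.

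\begin{lemma}\label{manyrich}
If a cone $X \subseteq \bF^n$ contains $\bK^n$ and has at least $q^{6k}$ rich points, then $X$ has a flat of dimension $k+1$ that meets $\bK^n$ only in $0$.
\end{lemma}
\begin{proof}
Let $Z$ be a maximal flat with $Z \cap \bK^n = \{0\}$; we may assume that $\dim Z \le k$. By maximality, every point of $X$ is spanned by a vector in $\bK^n + Z$. Now $Z$ lies in the span of at most $2k$ vectors of $\bK^n$. After a change of basis over $\bK$, there is thus some $c \le 2k$ such that every point of $X$ is spanned by a vector in $\bF^c \times \bK^{n-c}$.

\begin{claim}\label{escape}
Suppose that $(u,p) \in \bF^c \times \bK^{n-c}$ spans a rich point, and $p \ne 0$. For each subspace $U$ of $\bF^c$ with $\dim U \le k$, there is a vector $(x,p) \in X$ with $\im x \notin U$.
\end{claim}
\begin{proof}[Proof of claim:]
Suppose not, and let $L$ be a long line through $(u,p)$. A line of the cone $\bF\bK^{n-c}$ has only $q+1$ points, so projection onto the last $n-c$ coordinates is not injective on $L$. Hence $L$ is spanned by $(u,p)$ and some $(w,0)$.

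At least $q+1$ scalars $a$ satisfy $(u+aw,p) \in X$, and for each of them $\im(aw) = \im(u+aw) - \im u \in U$. These scalars span $\bF$ over $\bK$, so $\im(aw) \in U$ for every $a \in \bF$. Write $w = w_1 + \omega w_2$ with $w_1,w_2 \in \bK^c$. Then $U$ contains $\im w = w_2$ and $\im(\omega w) = w_1 + \im(\omega^2)w_2$, so $w \in U$. But $U$ has at most $\ell_k$ subspaces of dimension $1$, so there are at most $\ell_k$ choices for $L$, a contradiction.
\end{proof}

The rich points span a subspace of dimension greater than $3k$, so their projections onto the last $n-c$ coordinates span one of dimension greater than $k$. Choose vectors $(u_0,p_0), \dotsc, (u_k,p_k) \in \bF^c \times \bK^{n-c}$ spanning rich points, with $p_0, \dotsc, p_k$ independent. By \ref{escape}, we can successively choose $(x_i,p_i) \in X$ so that $\im x_0, \dotsc, \im x_k$ are independent.

These vectors span the required flat. Indeed, if $\sum a_i(x_i,p_i) \in \bK^n$, then $\sum \im(a_i)p_i = 0$, so every $a_i$ is in $\bK$. Then $\sum a_i \im x_i = 0$, so every $a_i$ is zero.
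\end{proof}

\section{The Reduction}\label{reduction}

We now have all we need to contract a counterexample onto a geometry.

\begin{proof}[Proof of Theorem~\ref{key}]
\setcounter{claim}{0}
\renewcommand{\theclaim}{\thesection.\arabic{claim}}
Let $\cM$ be the class of $\bF$-representable matroids with no $\PG^{(k+1)}(m-1,q)$-minor, and let $\cG$ be the class of weakly round, overfull cones in $\cM$. Suppose that the theorem fails. By Lemma~\ref{round}, the cones in $\cG$ have unbounded rank.

\begin{claim}\label{excess}
If a cone in $\cM$ contains a $\bK$-subspace $V$ with $\dim_{\bK} V \ge 2m$, then $V$ has excess at most $k$.
\end{claim}
\begin{proof}[Proof of claim:]
We have $r(V) \ge m$. If the excess is greater than $k$, then $V$ contains a copy of $\bF^{k+1} \times \bK^{m-k-1}$ by Lemma~\ref{normal}, giving the excluded minor.
\end{proof}

Let $s \in \{0, \dotsc, q^{6k}\}$ be maximal such that the cones in $\cG$ with at least $s$ rich points have unbounded rank, and let $d = s(\ell_k+2)$. Choose an integer $t \ge \max(2m,d+2)$ large enough that
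\begin{enumerate}[(a)]
\item if $s < q^{6k}$, then no cone in $\cG$ of rank at least $t$ has more than $s$ rich points, and
\item $g_j(r) + q^{2d} \le g_k(r)$ whenever $0 \le j < k$ and $r \ge t$.
\end{enumerate}
Since $\beta < q$, there is a cone $X \in \cG$ with at least $s$ rich points whose rank $n$ satisfies
\[q^{-2d}g_k(n) - 1 > f_{\ref{subspace}}(q,2t)\beta^n.\]

Select $s$ rich points of $X$, and $\ell_k+1$ long lines through each. Let $B$ be the span of these lines, so $\dim B \le d$. If $Z$ is a flat with $Z \cap B = \{0\}$, then contracting $Z$ is injective on $B$. In this case we identify $B$ with its image, and the selected points remain distinct and rich in $X/Z$.

\begin{claim}\label{good}
There is a flat $Z$ of $X$ such that $Z \cap B = \{0\}$, and $X/Z$ contains a $\bK$-subspace $V$ with $\dim_{\bK} V = 2t$.
\end{claim}
\begin{proof}[Proof of claim:]
The complements of $B$ are the graphs of the linear maps from one fixed complement to $B$. A random complement therefore contains any given vector outside $B$ with probability $1/|B|$. So some complement $H$ satisfies
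\[|X \cap H| \ge |X|/|B| - 1 > f_{\ref{subspace}}(q,2t)\beta^n,\]
and we apply Lemma~\ref{subspace} to the cone $X \cap H$.
\end{proof}

Choose $Z$ and $V$ as in \ref{good}, with $Z$ maximal. Let $Y = X/Z$ and $r = r(Y)$, noting that $r \ge t$. Contracting a point of $Y$ that lies in neither $B$ nor $\bF V$ would be injective on both $B$ and $V$. The maximality of $Z$ thus gives
\begin{equation}\label{cover}
Y \subseteq B \cup \bF V.
\end{equation}
Since $Y$ is weakly round and $\dim B \le r-2$, it follows that $r(V) = r$. By Lemma~\ref{normal} and \ref{excess}, we may take $Y \subseteq \bF^r$ and $V = \bF^j \times \bK^{r-j}$, where $j \le k$.

\begin{claim}\label{overfull}
$Y$ is overfull.
\end{claim}
\begin{proof}[Proof of claim:]
The cone $Y$ contains $\bK^r$ and has at least $s$ rich points. If $s = q^{6k}$, then contracting the flat given by Lemma~\ref{manyrich} takes $\bK^r$ to a $\bK$-subspace of $\bK$-dimension $r \ge 2m$ and excess $k+1$, contrary to \ref{excess}. So $s < q^{6k}$, and (a) applies.

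Pass from $X$ to $Y$ by contracting a basis of $Z$, one vector at a time. Each cone along the way is weakly round, has rank at least $t$, and has $s$ rich points in $B$. If it is overfull, then by (a) it has no other rich point. The next point to be contracted is not in $B$, because $Z \cap B = \{0\}$, so the next cone is overfull by Lemma~\ref{notrich}. The claim follows by induction.
\end{proof}

By \ref{overfull} and (\ref{cover}), we have $g_k(r) < \elem(Y) \le g_j(r) + q^{2d}$, so (b) gives $j = k$. Hence $\elem(Y) > \elem(\bF V)$, and $Y$ has a point $e$ outside $\bF V$. Contracting $e$ is injective on $V$ and lowers $r(V)$ by one. The image of $V$ in $Y/e$ therefore has excess $k+1$, contradicting \ref{excess}.
\end{proof}

\section{The Main Theorems}

It remains to deduce the theorems stated in the introduction. The function $g_k$ is increasing and unbounded, and $\bF$-representable matroids of bounded rank have boundedly many points. Theorem~\ref{key} therefore gives $h_{\cM}(n) \le g_k(n)$ for all large $n$, whenever $\cM$ is a minor-closed class of $\bF$-representable matroids that omits some $\PG^{(k+1)}(m-1,q)$.

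\begin{proof}[Proof of Theorem~\ref{main}]
Consider the integers $k \ge 0$ such that $\cM$ contains $\PG^{(k)}(n-1,q)$ for all $n \ge k$. By hypothesis, $0$ is one of them. Some $\bF$-representable matroid $M$ is not in $\cM$, and by Lemma~\ref{projections}(i) all these integers are less than $r(M)$. Let $k$ be the largest.

Lemma~\ref{projections} gives $\cP_{q,k} \subseteq \cM$ and $g_k(n) \le h_{\cP_{q,k}}(n) \le h_{\cM}(n)$ for $n > k$. By the choice of $k$, the class $\cM$ omits some $\PG^{(k+1)}(m-1,q)$, so equality holds throughout for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Since $\bF(\bF^{k+1} \times \bK) = \bF^{k+2}$, we have $\PG^{(k+1)}(k+1,q) = \PG(k+1,q^2)$, which gives the upper bound.

Contracting a point of a cone $\bF V$ lowers $r(V)$ by one and $\dim_{\bK} V$ by at least one, so it does not increase the excess. By Lemma~\ref{normal}, every simple rank-$(k+2)$ minor of $\PG^{(k)}(n-1,q)$ is thus a restriction of $\bF(\bF^k \times \bK^2)$, which is a proper subcone of $\bF^{k+2}$. So $\PG^{(k)}(n-1,q)$ has no $\PG(k+1,q^2)$-minor, and it attains the bound.
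\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{dss}
A. Daniely, M. Schapira, G. Shahaf,
Inapproximability of truthful mechanisms via generalizations of the Vapnik--Chervonenkis dimension,
SIAM J. Comput. 47 (2018), 96--120.

\item\label{gk}
J. Geelen, K. Kabell,
Projective geometries in dense matroids,
J. Combin. Theory Ser. B 99 (2009), 1--8.

\item\label{gkw}
J. Geelen, J.P.S. Kung, G. Whittle,
Growth rates of minor-closed classes of matroids,
J. Combin. Theory Ser. B 99 (2009), 420--427.

\item\label{gn13}
J. Geelen, P. Nelson,
On minor-closed classes of matroids with exponential growth rate,
Adv. Appl. Math. 50 (2013), 142--154.

\item\label{dhj}
J. Geelen, P. Nelson,
A density Hales--Jewett theorem for matroids,
J. Combin. Theory Ser. B 112 (2015), 70--77.

\item\label{gn17}
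J. Geelen, P. Nelson,
The densest matroids in minor-closed classes with exponential growth rate,
Trans. Amer. Math. Soc. 369 (2017), 6751--6776.

\item\label{sqf}
P. Nelson,
Growth rate functions of dense classes of representable matroids,
J. Combin. Theory Ser. B 103 (2013), 75--92. Theorem numbers refer to the May 2011 preprint, arXiv:1105.4162.

\item\label{denser}
P. Nelson,
Matroids denser than a projective geometry,
SIAM J. Discrete Math. 29 (2015), 730--735.

\item\label{oxley}
J.G. Oxley,
Matroid Theory, second edition,
Oxford University Press, New York, 2011.

\item\label{polverino}
O. Polverino,
Linear sets in finite projective spaces,
Discrete Math. 310 (2010), 3096--3107.

\item\label{sauer}
N. Sauer,
On the density of families of sets,
J. Combin. Theory Ser. A 13 (1972), 145--147.

\item\label{shelah}
S. Shelah,
A combinatorial problem; stability and order for models and theories in infinitary languages,
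Pacific J. Math. 41 (1972), 247--261.
\end{list}
\end{document}
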